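\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bc}{\mathrm{TxtBc}}
\newcommand{\Prob}[1]{\langle #1\rangle\Bc}
\newcommand{\List}[1]{\mathrm{List}_{#1}\Bc}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{Probabilistic and Team Language Learning Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

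\begin{abstract}
We compare randomized learners with finite teams of deterministic learners for
\emph{behaviourally correct} learning of c.e.\ languages from positive data.
For total functions, Pitt proved that success probability $p$ is worth exactly
a team of $\lfloor 1/p\rfloor$ machines. For languages, a majority vote removes
the randomness when $p>1/2$. We determine what happens at and below $1/2$.

We prove a dichotomy (Theorem~\ref{th:main}) which turns every finite graph into
a class of languages that can be learned only by colouring that graph. It
follows that $m$-out-of-$n$ teams can be simulated by $m'$-out-of-$n'$ teams if
and only if the Kneser graph $\KG(n,m)$ has a homomorphism to $\KG(n',m')$. It
also follows that every real in $(0,1/2]$ is a threshold of the probability
hierarchy, and that a list of two conjectures can achieve what no randomized
learner can. Finally, using the Borsuk--Ulam theorem, we construct a class that
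is learnable with probability $1/2$ but not by any finite team. Our simulation
of randomized learners by bounded lists adapts the slow copies that Shekhovtsov, Vereshchagin and Zakharov introduced to
study enumerating complexity.
\end{abstract}

\section{Introduction}

\subsection{Probabilistic and team learning}

We work in Gold's model of learning from positive data~\cite{Gold67}. A machine
reads the elements of an unknown c.e.\ language $L$ in an arbitrary order, and
after each of them conjectures a program. It is \emph{behaviourally correct} if
all but finitely many of these programs enumerate $L$~\cite{CL82,OW82}. The
family of classes learnable in this sense is called $\Bc$. One can enlarge it by
allowing a team of $n$ machines of which $m$ have to succeed, or a randomized
machine which has to succeed with probability at least $p$. The resulting
families are written $[m,n]\Bc$ and $\Prob{p}$. (Section~\ref{sec:prelim}
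contains the formal definitions.)

When the objects to be learned are total functions, these resources are
completely understood. Writing $\mathrm{BC}$ for behaviourally correct learning
of functions, the theorems of Pitt~\cite{Pitt89} and of Pitt and
Smith~\cite{PS88} say that
\begin{equation}\label{eq:pitt}
  \langle p\rangle\mathrm{BC}=\bigl[1,\lfloor 1/p\rfloor\bigr]\mathrm{BC}
  \qquad\text{and}\qquad
  [m,n]\mathrm{BC}=\bigl[1,\lfloor n/m\rfloor\bigr]\mathrm{BC}.
\end{equation}
The classes $[1,n]\mathrm{BC}$ form a strict hierarchy~\cite{Smith82}. The same
results hold if the conjectures must converge to a single program.

The problem of finding the counterpart of~\eqref{eq:pitt} for languages was
taken up by Jain and Sharma~\cite{JS95,JS96}. Ambainis's survey~\cite{Amb01}
lists probabilistic language learning in the limit among the main open cases of
the theory. The discussion there concerns convergence to a single program. In
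this paper we solve the problem for the other standard criterion, $\Bc$, which
is also the one adopted in recent work on list identification~\cite{CPT25}.

The easy part is that
\begin{equation}\label{eq:easy}
  [m,n]\Bc\subseteq\Prob{m/n},
  \qquad\text{and}\qquad \Prob{p}=\Bc\ \text{ for } p>1/2
\end{equation}
(Lemma~\ref{lem:easy}). Below $1/2$ the absence of negative data becomes an
obstacle. A program that prints a wrong value of a total function is refuted
once the true value is read. A program that prints a non-element of a language
is never refuted, since that element might still arrive.

\subsection{Our results}

The \emph{Kneser graph} $\KG(n,m)$ has the $m$-element subsets of
$\{1,\dots,n\}$ as vertices, and two of them are adjacent if they are disjoint.
We write $G\to H$ if some map from the vertices of $G$ to those of $H$ sends
edges to edges. We regard a team as a randomized learner that picks one of its
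members uniformly, so its \emph{events} are sets of members. A class is in
$\List{k}$ if some machine that outputs $k$ programs at a time eventually always
has a correct one among them.

\begin{theorem}[Main dichotomy]\label{th:main}
For every finite graph $G$, loops allowed, there is a class $\LL_G$ of infinite
c.e.\ languages with the following property. If $M$ is a team or a randomized
learner and $0\le\theta<p\le1$, then one of the two statements below is true:
\begin{enumerate}
\item[(i)] on some text for some language in $\LL_G$, the success probability of
  $M$ is less than $p$;
\item[(ii)] one can assign to each vertex $v$ an event $J_v$ of $M$ with
  $\Pr[J_v]>\theta$, so that adjacent vertices get disjoint events.
\end{enumerate}
Moreover, $\LL_G\in[m,n]\Bc$ whenever $G\to\KG(n,m)$, and $\LL_G\in\List{2}$ for
every $G$.
\end{theorem}

In particular, if $G$ has no loops, then the size of the smallest team that
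learns $\LL_G$ is the chromatic number of $G$. Taking for $G$ a Kneser graph, we
can compare any two kinds of teams.

\begin{theorem}[Teams]\label{th:teams}
For all $1\le m\le n$ and $1\le m'\le n'$,
\[
  [m,n]\Bc\subseteq[m',n']\Bc
  \quad\Longleftrightarrow\quad
  \KG(n,m)\to\KG(n',m').
\]
In particular, this inclusion is decidable.
\end{theorem}

Lov\'asz's theorem on Kneser graphs now supplies the number that replaces
$\lfloor n/m\rfloor$ in~\eqref{eq:pitt}.

\begin{corollary}\label{cor:kneser}
Let $n\ge2m$. Then $[m,n]\Bc\subseteq[1,k]\Bc$ if and only if $k\ge n-2m+2$.
Consequently $[m,2m]\Bc=[1,2]\Bc$, whereas $[m,n]\Bc\subsetneq[cm,cn]\Bc$ for all
$n>2m$ and all integers $c\ge2$.
\end{corollary}

Applied to randomized learners, the dichotomy shows that the discrete hierarchy
of~\eqref{eq:pitt} becomes a continuum.

\begin{corollary}\label{cor:prob}
For every real $p\in(0,1/2]$ some class belongs to $\Prob{p}$ but to no
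$\Prob{q}$ with $q>p$. Also, for $q\in(0,1]$ we have $[m,n]\Bc\subseteq\Prob{q}$
if and only if $m/n\ge q$ or $m/n>1/2$.
\end{corollary}

The graph consisting of a single loop separates lists from randomness.

\begin{corollary}\label{cor:list}
Some class in $\List{2}$ belongs to no $\Prob{p}$ with $p>0$. In the other
direction, $\Prob{p}\subseteq\List{k}$ for some $k=O(1/p^2)$.
\end{corollary}

It remains to ask when a team can simulate a randomized learner. By
Corollary~\ref{cor:kneser}, no fixed team size works for any $p<1/2$. At ratio
$1/2$, on the other hand, every team can be replaced by two machines, so one
might expect two machines to suffice for $p=1/2$. This is false.

\begin{theorem}[Probability one half]\label{th:half}
Some class belongs to $\Prob{1/2}$ but to no $[1,N]\Bc$. Hence
$\Prob{p}\subseteq[m,n]\Bc$ if and only if $p>1/2$.
\end{theorem}

Together these statements determine every inclusion between two families of the
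form $[m,n]\Bc$ or $\Prob{p}$. They also give the strict chain
\[
  \bigcup_n\,[1,n]\Bc\ \subsetneq\ \bigcup_{p>0}\Prob{p}\ \subsetneq\
  \bigcup_k\List{k}.
\]

\subsection{Comparison with previous work}

The closest earlier results are those of Jain and Sharma~\cite{JS96} for the
criterion $\mathrm{TxtEx}$, in which the conjectures converge to one program.
They showed that Pitt's equivalence fails there, and found the first two
thresholds, $2/3$ and $5/8$. They also proved that probability $1/2$ is stronger
than every $k$-out-of-$2k$ team (see also~\cite{Amb01}). Theorem~\ref{th:half}
is a separation of a different kind, as it holds against teams with arbitrarily
small success ratio. For $\Bc$ we know of no earlier comparison of teams and
probabilities beyond~\eqref{eq:easy} and the separations inherited from function
learning. A decidable probability hierarchy is known for Popperian finite
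learning of functions~\cite{Amb08}; in that model randomized learners can be
simulated by teams.

Charikar, Pabbaraju and Tewari~\cite{CPT25} characterized list identification of
countable classes when the learner is not required to be computable. One of
their results is the following.

\begin{theorem}[\cite{CPT25}]\label{th:cpt}
For learners that need not be computable, a countable class is identifiable with
lists of size $k$ if and only if it is a union of $k$ identifiable classes.
\end{theorem}

By Corollary~\ref{cor:list}, this has no counterpart for computable learners
that conjecture programs, even if $k=2$ and any finite number of classes is
allowed. Mehrotra, Saberi, Velegkas and Yi~\cite{MSVY26} recently showed that
the decomposition also fails if the number of distinct examples must be bounded
in terms of the target. Their obstruction is combinatorial, while ours is
computational.

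Our method resembles one in the work of Shekhovtsov, Vereshchagin and
Zakharov~\cite{SVZ} on Solovay's inequality~\cite{Solovay77}. They build a
randomized enumerator out of \emph{slow copies}. A slow copy is frozen at a
finite set and released in response to a deterministic opponent, and one gains
something both when it is released infinitely often and when it waits forever.
We borrow the names ``cats'' and ``ants''. The second
half of Corollary~\ref{cor:list} is a direct application of their argument.
Elsewhere we nest a similar mechanism, in the manner of a priority construction. The
new point is that frozen copies from all the inner layers but one can be reused,
and this is where graphs enter. The use of a cohesive set to extract a
convergent subsequence is standard; see~\cite{Kreuzer11}.

\subsection{The proof idea}

We call the members or random tapes of the opponent \emph{cats}, and the
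conjectures of our own learners \emph{ants}. A \emph{trail} is a text under
construction. An ant is a slow copy of a trail: it enumerates what is written
there, and it stands frozen at a finite set while the trail does not grow.

Suppose that we have two learners and face one cat. We pause a trail followed by
the ants of the first learner, and continue it by a second trail followed by the
ants of the other. If the cat learns the second language, then one of its
conjectures must contain a number $x$ that it has not yet been shown. When this
happens, we copy the second trail onto the first, stopping before $x$, and
withhold $x$ forever. The cat has made a mistake, and the ants of the first
learner are released. If this happens infinitely often, the cat fails on the
first trail. If we wait forever, it fails on the second.

Against many cats we keep a stack of trails, each waiting for such a
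\emph{catch} on some trail above it. At a catch, the ants that followed the
trail containing $x$ are lost. The ants on the other trails that matter were
frozen before $x$ appeared. We can \emph{collect} them by writing down the
finite sets at which they stand. So two trails need disjoint sets of learners
only if one is allowed to make a catch on the other. We therefore give each
trail a vertex of $G$ as its type, and allow catches only along edges.

A trail of type $v$ that waits forever shows that certain cats never succeed on
the neighbours of $v$. The cats that can escape from a trail of type $v$ are
those that may still succeed on $v$ but are already excluded from all its
neighbours. These sets are disjoint for adjacent vertices. Either all of them
are large, which is alternative~(ii), or we can pick a type for which few cats
escape.

For probability $1/2$ the sets of learners are hemispheres, and a trail needs
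catches on hemispheres that converge to the complement of its own. The
Borsuk--Ulam theorem keeps the stack finite, and a maximal c.e.\ set tells us
which catches to keep.

\section{Preliminaries}\label{sec:prelim}

A \emph{language} is a c.e.\ subset of $\N$, and $W_e$ is the language with
index $e$. A \emph{text} for $L$ is an infinite sequence of numbers and pause
symbols in which exactly the elements of $L$ occur. For integers $r\le t$ we put
$(r,t]=\{r+1,\dots,t\}$.

\begin{definition}[Behaviourally correct learning]
A \emph{learner} is a partial computable map $M$ from finite sequences to $\N$.
Its \emph{conjecture} on $\sigma$ is $W_{M(\sigma)}$. If $M(\sigma)$ diverges,
the conjecture has no elements and counts as wrong. The learner \emph{succeeds}
on a text for $L$ if its conjecture is $L$ on all but finitely many prefixes. A
class is in $\Bc$ if one learner succeeds on all texts for all its languages.
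\end{definition}

\begin{definition}[Teams, probabilities and lists]
A class $\LL$ is in
\begin{enumerate}
\item[(a)] $[m,n]\Bc$ if there are $n$ learners such that at least $m$ of them
  succeed on each text for each $L\in\LL$;
\item[(b)] $\Prob{p}$ if there is a learner with access to a uniformly random
  tape $\omega\in\{0,1\}^{\N}$ that succeeds with probability at least $p$ on
  each text for each $L\in\LL$;
\item[(c)] $\List{k}$ if there is a computable map from finite sequences to
  $k$-tuples of indices such that, on each text for each $L\in\LL$, all but
  finitely many of its outputs contain an index of $L$.
\end{enumerate}
\end{definition}

\begin{remark}
One may require in~(a) that the $m$ successful members depend only on $L$, and
not on the text. All our results hold with this convention too. The teams of
Theorem~\ref{th:main} satisfy it, the simulation in Theorem~\ref{th:teams}
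preserves it, and each lower bound uses only one text per language.
\end{remark}

An \emph{opponent} is a team or a randomized learner. Its set $\Omega$ of
\emph{cats} is the set of members or the set of random tapes, with the uniform
measure. An \emph{event} is any set of members, or a set of tapes determined by
finitely many bits. Thus events are finite objects with rational probabilities.
The set of cats whose conjecture on $\sigma$ contains $x$ is the union of an
increasing sequence of events $C_t(\sigma,x)$, computable from $t$, $\sigma$
and $x$.

Given a text $T$, let $B_k$ be the set of cats that are right on all prefixes of
$T$ of length at least $k$. The sets $B_k$ are Borel and increase with $k$.
Their union $B$ is the set of cats that succeed on $T$.

We use four classical results.

\begin{theorem}\label{th:tools}
\begin{enumerate}
\item[(a)] \emph{(Lov\'asz~\cite{Lovasz78})} For $n\ge2m$, we have
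  $\KG(n,m)\to\KG(k,1)$ if and only if $k\ge n-2m+2$.
\item[(b)] \emph{(Erd\H{o}s, Ko and Rado~\cite{EKR61})} For $n\ge2m$, a family of
  pairwise intersecting $m$-subsets of $\{1,\dots,n\}$ has at most
  $\frac mn\binom nm$ members.
\item[(c)] \emph{(Borsuk--Ulam, in the form of Lusternik and Schnirelmann;
  see~\cite{Mat03})} If $d+1$ open sets cover the $d$-dimensional sphere, then
  one of them contains two antipodal points.
\item[(d)] \emph{(Friedberg~\cite{Friedberg58})} There is a c.e.\ set $E$ with
  infinite complement such that, for every c.e.\ set $W$, either $W$ or
  $\N\setminus W$ contains all but finitely many elements of $\N\setminus E$.
\end{enumerate}
\end{theorem}

The next lemma is well known, and we include its proof for completeness.

\begin{lemma}\label{lem:easy}
Both statements in~\eqref{eq:easy} hold.
\end{lemma}

\begin{proof}
Given a team, read the first $|\sigma|$ random bits as a binary fraction
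$z\in[0,1)$ and run member number $\lfloor nz\rfloor+1$ on $\sigma$. Almost
surely this number stabilizes, and its limit is uniformly distributed.

Given a randomized learner, let the new conjecture on $\sigma$ consist of all
$x$ such that $\Pr[C_t(\sigma,x)]>1/2$ for some $t$. If $\Pr[B]>1/2$, then
$\Pr[B_k]>1/2$ for some $k$. The new conjecture is then correct on all prefixes
of length at least $k$.
\end{proof}

\section{Proof of the main dichotomy}\label{sec:proof}

Fix an opponent $M$. We first describe the permitted moves and prove three
lemmas that hold however the moves are chosen. These lemmas are used again in
Section~\ref{sec:half}.

Each construction will be computable from a finite description $e$ of its input
data, which includes the programs of $M$. We call $e$ the \emph{tag}. Formally,
a number $s$ written during the construction stands for the code of the pair
$(e,s)$, and it is these codes that $M$ reads and conjectures. So our own
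learners can find $e$ in their input and simulate the construction. The tag is
omitted from the notation below.

\subsection{The process}\label{sec:process}

The process maintains a finite non-empty \emph{stack of trails}. Each trail
$\pi$ carries a finite sequence of numbers $\tau_\pi$. At stage $0$ an initial
stack is created, with all sequences empty. At each stage $t\ge1$ exactly one
trail $\pi$ of the stack \emph{moves}, which changes $\tau_\pi$. All trails
above $\pi$ are then removed for good. After that, finitely many new trails may
be created on top of $\pi$, each starting with a copy of the new $\tau_\pi$.

We write $b(\pi)$ for the stage at which $\pi$ is created and $\tau_\pi^t$ for
its sequence at the end of stage $t$. We write $L_\pi$ for the set of all
numbers that ever occur in $\tau_\pi$.

Suppose that $\pi$ moves at stage $t$. Let $r$ be the stage of its previous
move, or $b(\pi)$ if there was none. The interval $(r,t]$ is the \emph{scope} of
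the move. There are two kinds of moves.

\medskip
\noindent\textbf{Catch.} A \emph{witness} for $\pi$ at stage $t$ is a triple
$(\rho,c,x)$, where $\rho$ is a trail above $\pi$, $c<t$ is a stage at which
$\rho$ moved, and $x>c$ is a number occurring in $\tau_\rho^{t-1}$. A catch with
this witness replaces $\tau_\pi$ by $\tau_\rho^c$ followed by all numbers in
$(r,c]$. We say that the catch is \emph{based on} $\rho$, that the numbers in
$(c,t]$ are \emph{withheld}, and that the cats in $C_t(\tau_\rho^c,x)$ are
\emph{caught}.

\medskip
\noindent\textbf{Plain move.} All numbers of the scope are appended to
$\tau_\pi$. The move may also \emph{undo} some earlier catches of $\pi$, which
means that the numbers they withheld are appended as well.

\medskip
There are only finitely many witnesses at each stage. A catch that is never
undone is called \emph{permanent}.

\begin{lemma}\label{lem:process}
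At the end of a stage, let $r(\pi)$ denote the last stage at which $\pi$ moved
or was created.
\begin{enumerate}
\item[(a)] All terms of $\tau_\pi$ are at most $r(\pi)$. If $\rho$ is above
  $\pi$, then $r(\pi)\le b(\rho)$, the sequence $\tau_\rho$ extends $\tau_\pi$,
  and the additional terms lie in $(r(\pi),r(\rho)]$.
\item[(b)] A catch of $\pi$ with scope $(r,t]$ and witness $(\rho,c,x)$
  satisfies $r<c<x<t$. It extends $\tau_\pi$, and the set of numbers it adds is
  exactly $(r,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r(\pi)\le b(\rho)$ because a move of $\pi$ removes everything above it.
The rest is proved by induction on the stage. For a catch we have
$r\le b(\rho)<c$, and $x<t$ by~(a). Part~(a) at stage $c$ says that
$\tau_\rho^c$ extends $\tau_\pi$ by numbers from $(r,c]$. This gives~(b).

Hence a move of either kind made by $\pi$ at stage $t$ extends $\tau_\pi$ by
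numbers from $(b(\pi),t]$. This preserves~(a) for $\pi$ and the trails below it.
The new trails are copies of $\pi$, so (a) holds for them too.
\end{proof}

Call a trail \emph{final} if it moves infinitely often. Such a trail is never
removed, so the trails below it never move after its creation. For a final trail
$\pi$, the sequences $\tau_\pi^t$ converge to a text $T_\pi$ for $L_\pi$. The
scopes of its moves partition the numbers greater than $b(\pi)$. By
Lemma~\ref{lem:process}, such a number is missing from $L_\pi$ exactly when it
is withheld by a permanent catch of $\pi$. The least number of each scope is not
withheld, so $L_\pi$ is infinite.

\subsection{The cats on a final trail}

\begin{lemma}\label{lem:cats}
Let $\pi$ be final, and let $B$ be the set of cats that succeed on $T_\pi$.
\begin{enumerate}
\item[(a)] A cat caught by a permanent catch of $\pi$ is wrong on a prefix of
  $T_\pi$ that is at least as long as $\tau_\pi$ was before the catch.
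\item[(b)] Let $\rho$ be below $\pi$, and let $Y$ be an event with
  $\Pr[B\cap Y]>\varepsilon\ge0$. Then there are $c$ and $x$ such that, at all
  large stages $t$, the triple $(\pi,c,x)$ is a witness for $\rho$ and
  $\Pr[C_t(\tau_\pi^c,x)\cap Y]>\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(\rho,c,x)$ be the witness. The sequence $\tau_\rho^c$ extends the old
$\tau_\pi$ and is a prefix of the new one. The cat's conjecture on it contains
$x$, and $x$ is withheld forever.

(b) Choose $k$ with $\Pr[B_k\cap Y]>\varepsilon$. Choose a stage $c$ at which
$\pi$ moves and $|\tau_\pi^c|\ge k$, and a number $x\in L_\pi$ with $x>c$. Every
cat in $B_k$ conjectures $L_\pi$ on $\tau_\pi^c$. Therefore
$B_k\subseteq\bigcup_tC_t(\tau_\pi^c,x)$, and the claim follows by continuity of
measure.
\end{proof}

\subsection{The ants on a final trail}

A trail $\rho$ \emph{owns} a number $s$ if $s\in L_\rho$ and $s>b(\rho)$. By
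Lemma~\ref{lem:process}(a), every owner of $s$ is in the stack at the beginning
of stage $s$.

An \emph{ant} is a pair $(i,s)$, where $s$ is a number and $i$ is a member of
our team, a place in our list, or our random tape. In each application we
specify which owners of $s$ the ant \emph{joins}. The ant enumerates the set
\[
  A(i,s)=\bigcup\{L_\rho:\ (i,s)\text{ joins }\rho\}.
\]
Joining will always be a c.e.\ relation, so an index of $A(i,s)$ can be
computed. On input $\sigma$ our learner $i$ conjectures $A(i,s)$, where $s$ is
the largest number in $\sigma$. (If $\sigma$ contains no number with a valid
tag, the conjecture is arbitrary.) On any text for an infinite language $L$,
this $s$ lies in $L$ and tends to infinity. So $i$ succeeds on all texts for $L$
provided that $A(i,s)=L$ for all large $s\in L$.

\begin{lemma}\label{lem:ants}
Let $\pi$ be final, and let the ant $(i,s)$ join $\pi$. Suppose that $s$ is not
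in the scope of a permanent catch of $\pi$ based on a trail that this ant joins.
Then $A(i,s)=L_\pi$.
\end{lemma}

\begin{proof}
We must show that $L_\rho\subseteq L_\pi$ for every other trail $\rho$ that the
ant joins. Both $\pi$ and $\rho$ are in the stack at the beginning of stage $s$.
A trail below $\pi$ never receives a number greater than $b(\pi)$, so $\rho$ is
above $\pi$. Let $(r,t]$ be the scope of the move of $\pi$ that contains $s$.
Then $\rho$ is removed no later than stage $t$. By Lemma~\ref{lem:process}(a),
every element of $L_\rho$ occurs in $\tau_\pi^r$ or lies in $(r,t]$. If
$(r,t]\subseteq L_\pi$, we are done.

Otherwise this move is a permanent catch, with a witness $(\rho',c,x)$, and
$L_\pi\cap(r,t]=(r,c]$. In particular $s\le c$, and $\rho\ne\rho'$ by
assumption. We claim that $\rho$ does not move after stage $c$. If it did, it
would survive the move of $\rho'$ at stage $c$, so it would be below $\rho'$.
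Its later move would then remove $\rho'$ before stage $t$, which is impossible.

Since also $b(\rho)<s\le c$, Lemma~\ref{lem:process}(a) shows that every element
of $L_\rho$ occurs in $\tau_\pi^r$ or lies in $(r,c]$. Thus
$L_\rho\subseteq L_\pi$.
\end{proof}

\subsection{The rules for a graph}\label{sec:rules}

Let $G$ have vertex set $V$, and write $u\sim v$ for adjacency. Fix a rational
$\gamma>0$ and put $\varepsilon=\gamma^2/|V|$. The tag is the triple
$(G,M,\gamma)$.

At its creation a trail receives a family of events $(X_u)_{u\in V}$.
Informally, $X_u$ consists of the cats that may still succeed on a trail of type
$u$. Put
\[
  J_u=X_u\setminus\bigcup_{u'\sim u}X_{u'}.
\]
If $u\sim u'$, then $J_u$ misses $X_{u'}\supseteq J_{u'}$. So \emph{adjacent
vertices have disjoint sets $J_u$}.

The \emph{type} of the trail is the first vertex $v$ that minimizes $\Pr[J_v]$.
The trail also keeps a variable event $Y$, initially equal to
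$X_v\setminus J_v$. It is \emph{waiting} if $\Pr[Y]>\gamma$.

\medskip
\noindent\textbf{Filling the stack.} The bottom trail has $X_u=\Omega$ for all
$u$. As long as the top trail is waiting, we create a new trail on top of it,
with the family
\begin{equation}\label{eq:child}
  X'_u=\begin{cases}X_u\setminus Y&\text{if }u\sim v,\\ X_u&\text{otherwise,}\end{cases}
\end{equation}
where $X_u$, $Y$ and $v$ belong to the old top trail. This is done at stage $0$
and after every move. Since $Y\subseteq\bigcup_{u\sim v}X_u$, each such step
lowers $\sum_u\Pr[X_u]$ by more than $\gamma$. Hence the stack always has fewer
than $|V|/\gamma$ waiting trails, followed by one trail that is not waiting.

\medskip
\noindent\textbf{Choosing the move.} At stage $t$, call a witness $(\rho,c,x)$
for a waiting trail $\pi$ \emph{useful} if the types of $\rho$ and $\pi$ are
adjacent and
\[
  \Pr[C_t(\tau_\rho^c,x)\cap Y]>\varepsilon
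\]
for the event $Y$ of $\pi$. The lowest waiting trail that has a useful witness
makes a catch with the first such witness, and deletes the caught cats from its
$Y$. If there is no such trail, the top trail makes a plain move and resets its
$Y$ to $X_v\setminus J_v$. No catch is ever undone.

\begin{lemma}\label{lem:graph}
There is a final trail $\pi$. If $(J_u)_{u\in V}$ are its sets and $B$ is the
set of cats that succeed on $T_\pi$, then
\[
  \Pr[B]\ \le\ \min_{u\in V}\Pr[J_u]+2\gamma .
\]
\end{lemma}

\begin{proof}
The height of the stack is bounded, so there is a lowest position at which
infinitely many moves are made. After the last move below that position, the
trail occupying it is never removed. It is therefore final. Call it $\pi$, let
$v$ be its type, and let $(X_u)$ be its family.

We first show that $\Pr[B\setminus X_v]\le\gamma$. The trails below $\pi$ are
waiting, and their events $Y$ never change again. By~\eqref{eq:child},
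$\Omega\setminus X_v$ is the union of the events $Y$ of those among them whose
type is adjacent to $v$. Suppose that one of these events satisfied
$\Pr[B\cap Y]>\varepsilon$. By Lemma~\ref{lem:cats}(b), its trail would have a
useful witness at all large stages. Then that trail or a lower one would move
and remove $\pi$. So each of these events meets $B$ in probability at most
$\varepsilon$. There are fewer than $|V|/\gamma$ of them, and the claim follows.

Next we show that $\Pr[B\cap(X_v\setminus J_v)]\le\gamma$. Each catch of $\pi$
lowers $\Pr[Y]$ by more than $\varepsilon$, so $\pi$ makes infinitely many plain
moves. Given $k$, take two consecutive plain moves of $\pi$ such that
$|\tau_\pi|\ge k$ after the first. The first sets $Y=X_v\setminus J_v$, and just
before the second we have $\Pr[Y]\le\gamma$. By Lemma~\ref{lem:cats}(a), no cat
deleted from $Y$ in between belongs to $B_k$. Hence
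$\Pr[B_k\cap(X_v\setminus J_v)]\le\gamma$. Now let $k\to\infty$.

The two claims give $\Pr[B]\le\Pr[J_v]+2\gamma$, and $v$ was chosen to minimize
$\Pr[J_v]$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\LL_G$ consist of the tagged languages $L_\pi$ of the final trails, for all
opponents $M$ and all rational $\gamma>0$. Given $M$ and $\theta<p$, take
$\gamma$ with $2\gamma<p-\theta$. If (i) fails, then $\Pr[B]\ge p$ in
Lemma~\ref{lem:graph}. The sets $J_u$ of the final trail then all have
probability greater than $\theta$, which is~(ii).

Suppose that $G\to\KG(n,m)$, and let $P_v\subseteq\{1,\dots,n\}$ be the image of
the vertex $v$. Let the ant $(i,s)$ join every owner of $s$ whose type $u$
satisfies $i\in P_u$. Consider a final trail $\pi$ of type $v$ and a member
$i\in P_v$. For every $s$ owned by $\pi$, the ant $(i,s)$ joins $\pi$. Every
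catch of $\pi$ is based on a trail of some type $u\sim v$, and $i\notin P_u$, so
the ant does not join that trail. By Lemma~\ref{lem:ants}, $A(i,s)=L_\pi$. Thus
all $m$ members in $P_v$ succeed on all texts for $L_\pi$. Note that this team
is computable from $G$ and the homomorphism.

For the list learner, define a bit $\beta(\rho,s)$ at the stage when $\rho$
becomes an owner of $s$. If this happens by a catch based on a trail $\rho'$
that also owns $s$, put $\beta(\rho,s)=1-\beta(\rho',s)$. Otherwise put
$\beta(\rho,s)=0$. The definition is effective, since $\rho'$ is removed at this
stage and its bit, if it has one, is already defined. For $i\in\{0,1\}$ let
$(i,s)$ join the owners $\rho$ of $s$ with $\beta(\rho,s)=i$. If $\pi$ is final
and owns $s$, then Lemma~\ref{lem:ants} applies to the ant $(\beta(\pi,s),s)$.
So one of $A(0,s)$ and $A(1,s)$ equals $L_\pi$, and $\LL_G\in\List{2}$.
\end{proof}

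\section{Transfer from graphs to teams, probabilities and lists}

\begin{proof}[Proof of Theorem~\ref{th:teams}]
Suppose that the inclusion holds, and let $G=\KG(n,m)$. Then $\LL_G\in[m,n]\Bc$,
so some $m'$-out-of-$n'$ team learns $\LL_G$. Apply Theorem~\ref{th:main} to this
team with $p=m'/n'$ and $\theta=(m'-1)/n'$. Alternative~(i) fails, so we get
sets $J_v$ of at least $m'$ members each, disjoint for adjacent vertices.
Shrinking each to exactly $m'$ members gives $G\to\KG(n',m')$.

Conversely, let $\varphi$ be a homomorphism from $\KG(n,m)$ to $\KG(n',m')$, and
let $M_1,\dots,M_n$ be a team. For $1\le j\le n'$ let the learner $M'_j$
conjecture on $\sigma$ the set
\[
  \bigcup_{P:\ j\in\varphi(P)}\ \bigcap_{i\in P}W_{M_i(\sigma)} .
\]
Suppose that all members in an $m$-set $P^*$ succeed on a text for $L$. Let
$j\in\varphi(P^*)$, and let $\sigma$ be a long prefix of the text. The term
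corresponding to $P^*$ equals $L$. Any other $P$ in the union meets $P^*$,
because $\varphi(P)$ meets $\varphi(P^*)$. Its term is therefore contained in
$L$. Hence all $m'$ learners $M'_j$ with $j\in\varphi(P^*)$ succeed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
The first claim follows from Theorems~\ref{th:teams} and~\ref{th:tools}(a).
Repeating each member $c$ times shows that $[m,n]\Bc\subseteq[cm,cn]\Bc$. The
other two claims follow because the least value of $k$ for $[cm,cn]\Bc$ is
$c(n-2m)+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
Let $n\ge2m$ and $G=\KG(n,m)$. Suppose that the events $J_v$ are disjoint for
adjacent vertices. For each cat, the vertices $v$ whose event contains it are
pairwise intersecting. By Theorem~\ref{th:tools}(b), the average of $\Pr[J_v]$
is at most $m/n$. So alternative~(ii) of Theorem~\ref{th:main} is impossible for
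$\theta=m/n$, and
\[
  \LL_{\KG(n,m)}\in[m,n]\Bc\setminus\Prob{q}\qquad\text{for all } q>m/n .
\]
Together with Lemma~\ref{lem:easy}, this proves the second claim.

For the first, take the union of the classes $\LL_{\KG(n,m)}$ with
$p\le m/n\le1/2$. A randomized learner can read $n$ and $m$ from the tag,
compute the corresponding team, and follow a random member. It succeeds with
probability at least $m/n\ge p$. For every $q>p$, one of the fractions $m/n$ in
the union is less than $q$, so the union is not in $\Prob{q}$.
\end{proof}

For the upper bound on lists we need a known strategy for the following game. A
unit mass and some tokens start at the empty set. The first player repeatedly
moves finitely many rational portions of the mass from finite subsets of $\N$ to
finite supersets. After each move, the second player may move tokens to finite
supersets, and must leave a token on every set that carries mass at least $1/h$.
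For every integer $h\ge2$, the second player has a computable winning strategy
with $O(h^2)$ tokens. It is derived from Martin's strategy;
see~\cite{Solovay77,Ver08} and~\cite[Section~5.2]{SVZ}.

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Let $G$ be a single vertex with a loop. An event disjoint from itself is empty,
so (ii) is impossible for $\theta=0$. Hence $\LL_G\in\List{2}$ belongs to no
$\Prob{p}$ with $p>0$.

For the second claim we follow the argument of~\cite{SVZ}. Let $M$ succeed with
probability at least $p$, and put $h=\lfloor1/p\rfloor+1$. Fix $\sigma$. Let
$W(\omega)$ be the conjecture on $\sigma$ with tape $\omega$, and let
$W^t(\omega)$ be its part enumerated within $t$ steps, reading at most $t$ bits.
Each $\omega$ has a slow copy, which is initially free and at the position
$H(\omega)=\varnothing$. Stage $t$ has three steps.
\begin{enumerate}
\item While there is a finite set $F$ such that the free copies with
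  $H(\omega)\subseteq F\subseteq W^t(\omega)$ have mass at least $1/h$, move
  these copies to $F$ and freeze them. This happens at most $h$ times.
\item Give the current distribution of the copies to the strategy, and let it
  move the tokens. Every frozen copy now shares its position with a token.
\item Move each frozen copy to $W^t(\omega)$ and make it free.
\end{enumerate}
All of this depends on only $t$ bits of $\omega$, so it is computable. The
positions only grow, and $H(\omega)\subseteq W(\omega)$ throughout. Each token
enumerates the union of its positions. Our list on $\sigma$ consists of indices
of these $O(h^2)$ sets.

On every long prefix $\sigma$ of a text for a language $L$ in the class, the
tapes with $W(\omega)=L$ have mass greater than $1/h$. Suppose that each of
their copies is frozen only finitely often, and so stops at a finite subset of
$L$. By continuity of measure, we can choose first a finite $F\subseteq L$ and
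then a stage $t$ such that a mass greater than $1/h$ of these copies is not
frozen at stage $t$ and satisfies $H(\omega)\subseteq F\subseteq W^t(\omega)$.
Then step~1 could not have ended at stage $t$.

Hence the copy of some $\omega$ with $W(\omega)=L$ is frozen infinitely often,
and one token meets it infinitely often. The sets at which they meet are
contained in $L$, and by step~3 they exhaust $L$. So this token enumerates $L$.
\end{proof}

\section{Probability one half}\label{sec:half}

Fix a team $M$ with $N$ members; it is the tag of the construction. Put
$d=N(N+1)$, and let $S$ be the boundary of the cube $[-1,1]^{d+1}$. Distances
are measured in the maximum norm. Theorem~\ref{th:tools}(c) applies to $S$ by
radial projection.

\subsection{A topological lemma}

\begin{lemma}\label{lem:top}
For $1\le j\le N$, let $O_j^0\subseteq O_j^1\subseteq\dots\subseteq O_j^{N+1}$
be open subsets of $S$. Then the following statement is false for some
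$\ell\in\{0,\dots,N\}$ and some $u\in S$:
\begin{equation}\label{eq:top}
  \text{there is } j \text{ with } u\in O_j^{\ell+1}\text{ and }-u\notin O_j^{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that~\eqref{eq:top} always holds, and let $u\in S$. The $N+2$ sets
$\{j:-u\in O_j^\ell\}$ form an increasing chain of subsets of $\{1,\dots,N\}$.
So the sets with numbers $\ell$ and $\ell+1$ coincide for some $\ell$. For this
$\ell$, statement~\eqref{eq:top} gives $j$ with $u\in O_j^{\ell+1}$ and
$-u\notin O_j^{\ell+1}$. Therefore $S$ is covered by the $N(N+1)$ sets
$D=O\setminus(-O)$, where $O=O_j^{\ell+1}$.

For each non-empty $D$ put
\[
  U=\{u\in S:\ \dist(u,D)<\dist(u,-D)\}.
\]
This set is open and contains no antipodal pair. It contains $D$, because $O$ is
an open neighbourhood of $D$ that misses $-D$. We have covered $S$ by at most
$d$ open sets without antipodal pairs, contrary to Theorem~\ref{th:tools}(c).
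\end{proof}

\subsection{The rules for the sphere}

A \emph{cell of rank $r$} is a closed $d$-dimensional dyadic cube of side
$2^{-r}$ contained in $S$. There are finitely many cells of each rank, and they
cover $S$. A cell of rank at least $r$ is contained in a cell of rank $r$. Fix a
set $E$ as in Theorem~\ref{th:tools}(d), and let $E_t$ be its part enumerated
within $t$ steps.

We run the process of Section~\ref{sec:process} with new rules. At its creation
a trail $\pi$ receives a cell $K(\pi)$ and a set of \emph{targets}
$J(\pi)\subseteq\{1,\dots,N\}$. It works in \emph{rounds} $k=1,2,\dots$. During
round $k$ it \emph{marks} some pairs $(j,K')$, where $j$ is a member of $M$ and
$K'$ is a cell of rank $k$. Nothing is marked at the start of a round. Define
the open sets
\[
  O_j(\pi)=S\setminus\bigcup\{K':\ (j,K')\text{ is marked in the current round of }\pi\}.
\]
The round is \emph{complete} if some point $u\in-K(\pi)$ lies outside $O_j(\pi)$
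for all $j\in J(\pi)$. Otherwise $\pi$ is \emph{waiting}. These are conditions
on finite unions of dyadic cubes. So they are decidable, and in a complete round
a dyadic point $u$ can be found.

\medskip
\noindent\textbf{Filling the stack.} The stack is divided into \emph{levels}
$0,1,2,\dots$, from the bottom up. Let $r_\ell$ be the largest current round
number of a trail on the levels below $\ell$. Let $O_j^\ell$ be the union of the
sets $O_j(\rho)$ over these trails. For $\ell=0$ we put $r_0=0$ and
$O_j^0=\varnothing$. Level $\ell$ has one place for each cell $K$ of rank
$r_\ell$, in a fixed order. A trail created in this place gets the cell $K$ and
the targets
\[
  \{\,j:\ K\cap O_j^\ell=\varnothing\,\}.
\]
At stage $0$ we create the first trail of level $0$. Then, and after every move,
we keep creating a trail in the next place as long as the top trail is waiting.
When a level is full, the next place is the first one of the next level. Note
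that $r_\ell$ and $O_j^\ell$ change only when a trail of a lower level moves,
and such a move removes all of level $\ell$.

The filling never goes beyond level $N$. Indeed, suppose that all places on the
levels $0,\dots,N$ hold waiting trails. Given $\ell\le N$ and $u\in S$, take a
trail $\pi$ of level $\ell$ with $-u\in K(\pi)$. Since $\pi$ is waiting, some
$j\in J(\pi)$ satisfies $u\in O_j(\pi)\subseteq O_j^{\ell+1}$. Since
$j\in J(\pi)$, we have $-u\notin O_j^\ell$. So~\eqref{eq:top} always holds,
contrary to Lemma~\ref{lem:top}.

\medskip
\noindent\textbf{Choosing the move.} Let $\pi$ be a waiting trail in round $k$.
At stage $t$, call a witness $(\rho,c,x)$ for $\pi$ \emph{useful} if there is an
unmarked pair $(j,K')$, with $K'$ of rank $k$, such that
\[
  j\in C_t(\tau_\rho^c,x)\qquad\text{and}\qquad K(\rho)\subseteq K' .
\]
The lowest waiting trail that has a useful witness makes a catch with the first
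such witness, and marks one such pair.

If there is no such trail, the top trail makes a plain move. Its current round
$k$ is complete, and it computes a dyadic point $u_k$ that shows this. It undoes
every catch of round $k$ whose marked cell does not contain $u_k$. It also
undoes all its catches from the rounds $k'\le k$ with $k'\in E_t$. Then it
starts round $k+1$.

\subsection{Every member of the team fails}

\begin{lemma}\label{lem:final}
There is a final trail $\pi$, and it completes all its rounds. Its points $u_k$
converge, along $k\notin E$, to a point $u^*\in-K(\pi)$. Its permanent catches
are exactly the catches of the rounds $k\notin E$ whose marked cell contains
$u_k$.
\end{lemma}

\begin{proof}
Level $0$ has a fixed finite number of places. If infinitely many moves are made
on it, then the lowest place with infinitely many moves eventually holds a final
trail. Otherwise level $0$ eventually stops changing. From then on level $1$ has
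a fixed finite number of places, and we repeat the argument. A move is made at
every stage, so we find a final trail $\pi$ on one of the levels $0,\dots,N$.

Every catch marks a new pair, so a round contains only finitely many catches.
Hence $\pi$ completes all its rounds, and the description of its permanent
catches follows from the rules.

The sequence $(u_k)$ is computable. So for every coordinate and every rational
$a$, the set of $k$ for which this coordinate of $u_k$ is less than $a$ is
computable. By the choice of $E$, it contains either finitely many or all but
finitely many of the numbers $k\notin E$. Hence each coordinate converges along
$k\notin E$. The limit lies in the closed set $-K(\pi)$.
\end{proof}

\begin{lemma}\label{lem:allfail}
No member of $M$ succeeds on the text $T_\pi$ of the final trail.
\end{lemma}

\begin{proof}
Let $j\in J(\pi)$. In each round $k\notin E$, some pair $(j,K')$ with $u_k\in K'$
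is marked. The catch that marked it is permanent and caught $j$. By
Lemma~\ref{lem:cats}(a), $j$ is wrong on arbitrarily long prefixes of $T_\pi$.

Now let $j\notin J(\pi)$. Then $K(\pi)$ meets $O_j(\rho)$ for a trail $\rho$ of a
lower level. This trail stays waiting forever in some round $k$. The rank of
$K(\pi)$ is at least $k$, so $K(\pi)$ lies in a cell $K'$ of rank $k$. As $K'$
meets $O_j(\rho)$, the pair $(j,K')$ is unmarked for $\rho$. Suppose that $j$
succeeds on $T_\pi$. Then Lemma~\ref{lem:cats}(b), with $Y=\{j\}$ and
$\varepsilon=0$, gives $\rho$ a useful witness at all large stages. So $\rho$ or
a lower trail moves and removes $\pi$, a contradiction.
\end{proof}

\subsection{Half of the random tapes succeed}

Split our random tape $\omega$ into $d+1$ binary expansions. They define a
uniformly distributed point $y(\omega)\in[-1,1]^{d+1}$. Finitely many bits of
$\omega$ determine a closed dyadic cube $Q_r(\omega)$ of side $2^{-r}$ that
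contains $y(\omega)$. Say that $\omega$ \emph{likes} a cell $K$ of rank $r$ if
\[
  y\cdot u\ge0\qquad\text{for some } y\in Q_r(\omega)\text{ and } u\in K .
\]
This is decidable, since it suffices to check the vertices of the two cubes.

The ant $(\omega,s)$ joins an owner $\rho$ of $s$ if $\omega$ likes $K(\rho)$,
with one exception. Suppose that $s$ lies in the scope of a catch of $\rho$
based on a trail $\rho'$, that $\rho'$ owns $s$, and that $\omega$ likes
$K(\rho')$. In that case the ant joins $\rho$ only when this catch is undone.

All owners of $s$ are in the finite stack present at the beginning of stage $s$.
Hence finitely many bits of $\omega$ tell us which of their cells it likes.
Given this information, joining is c.e., because at the stage when $\rho$
becomes an owner of $s$ we already know whether the exception applies. So our
learner can compute an ordinary index of $A(\omega,s)$.

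\begin{lemma}\label{lem:halfwin}
Let $\pi$ and $u^*$ be as in Lemma~\ref{lem:final}. If $y(\omega)\cdot u^*<0$,
then $A(\omega,s)=L_\pi$ for all large $s\in L_\pi$.
\end{lemma}

\begin{proof}
The tape $\omega$ likes $K(\pi)$, because $-u^*\in K(\pi)$. Consider a permanent
catch of $\pi$ in round $k$, based on a trail $\rho'$. Then $k\notin E$, and
$K(\rho')$ lies in a cell of rank $k$ that contains $u_k$. So $K(\rho')$ has
some rank $r\ge k$. All its points are within $2^{-k}$ of $u_k$, and all points
of $Q_r(\omega)$ are within $2^{-k}$ of $y(\omega)$. Since $u_k\to u^*$ along
$k\notin E$ and $y(\omega)\cdot u^*<0$, the tape $\omega$ does not like
$K(\rho')$ when $k$ is large.

Thus only finitely many permanent catches of $\pi$ are based on trails whose
cells $\omega$ likes. Let $s\in L_\pi$ be greater than $b(\pi)$ and than all
numbers in their scopes. Then $(\omega,s)$ joins $\pi$: either the exception
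does not apply, or the catch in question is undone. Moreover, $s$ is not in the
scope of a permanent catch of $\pi$ based on a trail that the ant joins.
Lemma~\ref{lem:ants} gives $A(\omega,s)=L_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
Take the class of the tagged languages $L_\pi$ of the final trails, for all
teams $M$ of all sizes. By Lemma~\ref{lem:allfail}, it belongs to no $[1,N]\Bc$.
The learner just described is a single machine, since it reads $M$ and $N$ from
the tag. By Lemma~\ref{lem:halfwin}, it succeeds on every text for $L_\pi$
whenever $y(\omega)\cdot u^*<0$. As $u^*\ne0$, this has probability $1/2$.

The second claim follows from the first and from Lemma~\ref{lem:easy}, because
$\Bc\subseteq[m,n]\Bc\subseteq[1,n]\Bc$.
\end{proof}

\section{Concluding remarks}

\subsection{Why functions are different}

A catch writes down all numbers in $(r,c]$, including those that the trails
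above had withheld. This makes the frozen ants on the inner layers correct
again, so the same learners can be used at many depths of the stack. For total
functions this step is unavailable. Two programs that disagree on some argument
can never both be completed to the target. For languages, any finitely many
finite sets can be absorbed by taking their union.

\subsection{Stahl's conjecture}

Theorem~\ref{th:teams} gives a finite test for each inclusion between teams. An
explicit formula is the subject of a conjecture of Stahl~\cite{Stahl76}. Let
$n\ge2m$, and write $m'=am-b$ with $a\ge1$ and $0\le b<m$. The conjecture says
that $\KG(n,m)\to\KG(n',m')$ if and only if $n'\ge an-2b$. The ``if'' part is
known in general. The ``only if'' part is known in several cases, including
$m\le3$, $m'\le m$ and $b=0$; see~\cite{HX24}. By Theorem~\ref{th:teams}, the
conjecture is equivalent to the statement
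\[
  [m,n]\Bc\subseteq[m',n']\Bc\quad\Longleftrightarrow\quad n'\ge an-2b ,
\]
and each known case of it gives the corresponding case of this formula.

\subsection{The remaining question}

Corollary~\ref{cor:list} shows that bounded lists can simulate randomized
learners, although finite teams cannot. We have not tried to optimize the list
size, and our proof treats each prefix of the text separately. Pitt's theorem
suggests asking whether $\Prob{p}\subseteq\List{\lfloor1/p\rfloor}$. We leave
this open.

\section{AI disclosure}

The results, proofs and text of this paper were produced by a large language
model (Claude, Anthropic). They have not been checked by a human referee or by a
proof assistant.

\end{document}
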